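\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\phi}{\varphi}
\newcommand{\K}{{\sf K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Out}{\mathrm{Out}}

\title{A Short Completeness Proof for\\ Strategies with Intelligence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naumov and Yuan axiomatized coalition power with intelligence, together with distributed knowledge, in games with imperfect information. This article gives a short self-contained proof that their system is sound and strongly complete. In the canonical game, distributed knowledge is given by a parity equation, and an action is just a formula.
\end{abstract}

\section{Introduction}

Alice and Bob submit sealed bids for a painting, and there is no limit on the size of a bid. Neither of them can be sure to win. If a spy reads Bob's bid and reports it to Alice, however, then she wins by naming a larger sum.

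Now suppose that there are two boxes for the bids and that only one will be opened. The auctioneer tosses two coins and opens the left box exactly when they match. Alice sees the first coin and her partner Carol sees the second. The spy's report is no longer enough for Alice, who does not know which box to use. It is still enough for Alice and Carol together.

Naumov and Yuan~\cite{ny19,ny21} write $[C]_B\phi$ when coalition $C$ knows how to achieve $\phi$ once it is told the actions of coalition $B$. In the auction with two boxes,
$$
\neg[\text{Alice}]_{\text{Bob}}(\text{Alice wins})
\qquad\text{and}\qquad
[\text{Alice, Carol}]_{\text{Bob}}(\text{Alice wins}).
$$
Their main theorem is a sound and strongly complete axiomatization of this modality and the distributed knowledge modality $\K_C$. It builds on Pauly's coalition logic~\cite{p02} and its epistemic extensions~\cite{aa19,nt18}. Goranko and Ju~\cite{gj19} studied related modalities for games with perfect information. Li and Ju~\cite{lj24} axiomatized two fragments of that logic, neither of which has a knowledge modality.

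This article gives a simpler proof of the theorem of Naumov and Yuan, with the same axioms and the same semantics, for arbitrary sets of agents and of premises. The proof in~\cite{ny19} has two substantial parts, and we replace each with a short lemma.

The first part treats distributed knowledge. It builds a tree of sequences of maximal consistent sets and transports formulae along paths, as do~\cite{nt18} and the simplified proofs of W\'ang and {\AA}gotnes~\cite{wa20}. We use one parity equation instead, so there are no sequences or paths (Lemma~\ref{state lemma}). Alice and Carol's coins illustrate the device, which is ordinary additive secret sharing~\cite{kgh83}. Avoiding trees by making tagged copies of each world is a known technique in modal logic: see Gargov and Passy~\cite{gp90} and, for distributed knowledge, Balbiani and van Ditmarsch~\cite{bd24} and Balbiani~\cite{b25}. Our states are a variant of that technique, written directly for maximal consistent sets.

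The second part shows that the canonical mechanism has enough outcomes. In~\cite{ny19}, an action is a formula signed with an integer key. The coalitions whose votes succeed are ranked by their keys, six claims establish how these coalitions lie relative to each other, and a derivation is then assembled in two stages. We keep two ideas from that proof: a coalition uses intelligence by outbidding the observed agents, and in a counterexample the bystanders cast empty votes with still higher bids. But we drop the keys and let a longer formula outbid a shorter one. The ranking and the derivation then give way to one induction that removes a longest premise (Lemma~\ref{key lemma}).

\section{Outline}

Sections~\ref{syntax section} and~\ref{axioms section} recall the language, the games, and the axioms of~\cite{ny19}. Section~\ref{soundness section} verifies soundness. The new proof of completeness is in Section~\ref{completeness section}. Section~\ref{conclusion section} applies it to games in which every action profile has an outcome.

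\section{Syntax and Semantics}\label{syntax section}

Fix a nonempty set of propositional variables and a set $\A$ of agents, both of any cardinality. A \emph{coalition} is a finite, possibly empty, subset of $\A$.

\begin{definition}
The set $\Phi$ of formulae is generated by
$$
\phi ::= p \mid \neg\phi \mid \phi\to\phi \mid \K_C\phi \mid [C]_B\phi,
$$
where $p$ is a propositional variable and $B,C$ are disjoint coalitions.
\end{definition}

The length $|\phi|$ is the number of occurrences of variables, connectives, and modalities in $\phi$. We fix a tautology $\top$ and write $\bot$ for $\neg\top$.

\begin{definition}
A game $(W,\{\sim_a\}_{a\in\A},\Delta,M,\pi)$ consists of a set $W$ of states, an equivalence relation $\sim_a$ on $W$ for each agent $a$, a nonempty set $\Delta$ of actions, a mechanism $M\subseteq W\times\Delta^\A\times W$, and a set $\pi(p)\subseteq W$ for each propositional variable $p$.
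\end{definition}

We write $w\sim_C w'$ if $w\sim_a w'$ for all $a\in C$. Functions in $\Delta^C$ are \emph{profiles} of $C$, and functions in $\Delta^\A$ are \emph{complete profiles}. For a profile $\alpha$ of any coalition, let
$$
\Out_C(w,\alpha)=\{u\in W\mid (w',\delta,u)\in M\text{ for some } w'\sim_C w\text{ and some complete }\delta\supseteq\alpha\}.
$$
These are the outcomes that $C$ cannot rule out at $w$ when it knows that $\alpha$ is played.

\begin{definition}\label{sat}
Satisfaction at a state $w$ of a game is defined recursively:
\begin{enumerate}
\item $w\Vdash p$ iff $w\in\pi(p)$,
\item $w\Vdash\neg\phi$ iff $w\nVdash\phi$,
\item $w\Vdash\phi\to\psi$ iff $w\nVdash\phi$ or $w\Vdash\psi$,
\item $w\Vdash\K_C\phi$ iff $u\Vdash\phi$ for all $u\sim_C w$,
\item $w\Vdash[C]_B\phi$ iff each $\beta\in\Delta^B$ has a \emph{reply} $\gamma\in\Delta^C$ such that $u\Vdash\phi$ for all $u\in\Out_C(w,\beta\cup\gamma)$.
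\end{enumerate}
\end{definition}

\section{Axioms}\label{axioms section}

The axioms are the propositional tautologies and all instances in $\Phi$ of the following schemata:
\begin{enumerate}
\item Truth: $\K_C\phi\to\phi$,
\item Distributivity: $\K_C(\phi\to\psi)\to(\K_C\phi\to\K_C\psi)$,
\item Negative Introspection: $\neg\K_C\phi\to\K_C\neg\K_C\phi$,
\item Epistemic Monotonicity: $\K_C\phi\to\K_D\phi$ for $C\subseteq D$,
\item Strategic Introspection: $[C]_B\phi\to\K_C[C]_B\phi$,
\item Empty Coalition: $\K_\varnothing\phi\to[\varnothing]_\varnothing\phi$,
\item Cooperation: $[C]_B(\phi\to\psi)\to([D]_{B\cup C}\phi\to[C\cup D]_B\psi)$ for pairwise disjoint $B,C,D$,
\item Intelligence Monotonicity: $[C]_B\phi\to[C]_{B'}\phi$ for $B\subseteq B'$,
\item None to Analyze: $[\varnothing]_B\phi\to[\varnothing]_\varnothing\phi$.
\end{enumerate}
Theorems are obtained by Modus Ponens, Epistemic Necessitation (from $\phi$ infer $\K_C\phi$), and Strategic Necessitation (from $\phi$ infer $[C]_B\phi$). Notation $\Gamma\vdash\phi$ means that $\phi$ follows from theorems and members of $\Gamma$ by Modus Ponens alone. Set $\Gamma$ is consistent if $\Gamma\nvdash\bot$.

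The only results that we import belong to propositional logic~\cite{m09}. The \emph{deduction lemma} says that $\Gamma\cup\{\psi\}\vdash\phi$ implies $\Gamma\vdash\psi\to\phi$. \emph{Lindenbaum's lemma} says that if $\Gamma\nvdash\phi$, then some maximal consistent set includes $\Gamma$ and omits $\phi$. (For uncountable languages it follows from Zorn's lemma.) A maximal consistent set is closed under $\vdash$, and membership in it obeys the truth tables for $\neg$ and $\to$.

From now on, $X$ and $Y$ denote maximal consistent sets, and
$$
X^C=\{\psi\mid\K_C\psi\in X\}.
$$
The Truth axiom gives $X^C\subseteq X$. We need two familiar facts about the modal logic S5.

\begin{lemma}\label{S5 lemma}
\textup{(a)} $\K_C\phi\in X$ iff $\phi\in Y$ for all $Y\supseteq X^C$.

\noindent\textup{(b)} If $X^C\subseteq Y$ and $D\subseteq C$, then $X^D=Y^D$.
\end{lemma}
\begin{proof}
(a) The forward direction is immediate. For the converse, $X^C\vdash\phi$ by Lindenbaum's lemma. So $\vdash\psi_1\to(\dots\to(\psi_n\to\phi)\dots)$ for some $\psi_1,\dots,\psi_n\in X^C$. Epistemic Necessitation and Distributivity give $\K_C\phi\in X$.

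(b) For any $X$ and $Y$, inclusion $X^D\subseteq Y$ implies $Y^D\subseteq X^D$. Indeed, if $\K_D\psi\notin X$, then $\neg\K_D\psi\in X^D\subseteq Y$ by Negative Introspection. In our case $X^D\subseteq X^C\subseteq Y$ by Epistemic Monotonicity, so $Y^D\subseteq X^D\subseteq X$. The same implication with $X$ and $Y$ exchanged now gives $X^D\subseteq Y^D$.
\end{proof}

\section{Soundness}\label{soundness section}

\begin{theorem}[soundness]
Every theorem of the system is satisfied at every state of every game.
\end{theorem}
\begin{proof}
Axioms 1--4 are valid because each $\sim_C$ is an equivalence relation that shrinks as $C$ grows. Modus Ponens and Epistemic Necessitation clearly preserve validity. If $\phi$ holds at all states of a game, then any profile serves as a reply, and profiles exist because $\Delta\neq\varnothing$. This covers Strategic Necessitation and the Empty Coalition axiom.

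The set $\Out_C(w,\alpha)$ depends on $w$ only through its $\sim_C$-class, which gives Strategic Introspection. It shrinks as $C$ or $\alpha$ grows. Hence, for Intelligence Monotonicity, a reply to the restriction of $\beta\in\Delta^{B'}$ to $B$ is a reply to $\beta$. For Cooperation, take $\beta\in\Delta^B$, let $\gamma\in\Delta^C$ be a reply to $\beta$ that ensures $\phi\to\psi$, and let $\gamma'\in\Delta^D$ be a reply to $\beta\cup\gamma$ that ensures $\phi$. Then $\gamma\cup\gamma'$ ensures $\psi$, because
$$
\Out_{C\cup D}(w,\beta\cup\gamma\cup\gamma')\subseteq
\Out_C(w,\beta\cup\gamma)\cap\Out_D(w,\beta\cup\gamma\cup\gamma').
$$
Finally, None to Analyze is valid because $\Out_\varnothing(w,\varnothing)=\bigcup_{\beta\in\Delta^B}\Out_\varnothing(w,\beta)$.
\end{proof}

\section{Completeness}\label{completeness section}

Fix a maximal consistent set $X_0$. We define a canonical game for it, starting with the states.

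The difficulty with the states is that the views of the members of a coalition must jointly determine what the coalition knows, while each smaller coalition must learn no more than it should. We give each member of $D$ a private switch for the formula $\K_D\psi$, and let any one switch toggle that formula. Below, $X(\chi)$ is $1$ if $\chi\in X$ and $0$ otherwise.

\begin{definition}\label{canonical states}
A state is a pair $(X,s)$, where $X$ is a maximal consistent set and $s$ assigns to each agent $a$ a function $s_a\colon\Phi\to\{0,1\}$, such that for every formula $\K_D\psi$,
\begin{equation}\label{parity}
X(\K_D\psi)\equiv X_0(\K_D\psi)+\sum_{a\in D}s_a(\K_D\psi)\pmod 2.
\end{equation}
Let $(X,s)\sim_a(Y,t)$ iff $s_a=t_a$. Let $(X,s)\in\pi(p)$ iff $p\in X$.
\end{definition}

Each $\sim_a$ is an equivalence relation. The pair $(X_0,0)$, in which all bits are zero, is a state.

\begin{lemma}\label{state lemma}
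For any state $(X,s)$ and any $Y$, there is a state $(Y,t)\sim_C(X,s)$ iff $X^C\subseteq Y$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ For a formula $\K_C\psi$, the right side of~(\ref{parity}) is the same in both states. Thus $X^C=Y^C\subseteq Y$.

$(\Leftarrow)$ If $X$ and $Y$ disagree on $\K_D\psi$, then $D\nsubseteq C$ by Lemma~\ref{S5 lemma}(b). For each such formula, pick one agent $a\in D\setminus C$ and flip the bit $s_a(\K_D\psi)$. Call the result $t$. Different formulae use different bits, so $(Y,t)$ satisfies~(\ref{parity}). No bit of a member of $C$ has changed.
\end{proof}

Next we define the mechanism. As usual~\cite{nt18}, agents vote for formulae. The difficulty is that $X$ can contain both $[a]_b\,p$ and $[b]_a\neg p$, so the two agents must not be able to exercise their powers at once. We give precedence to the longer vote. This does not restrict what an agent can ask for, since a formula can be padded with double negations.

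\begin{definition}\label{canonical mechanism}
Let $\Delta=\Phi$. Given $X$ and a complete profile $\delta$, a pair $(P,Q)$ of disjoint coalitions \emph{carries} a formula $\theta$ if
\begin{enumerate}
\item $[P]_Q\theta\in X$,
\item $\delta(a)=\theta$ for all $a\in P$,
\item $|\delta(a)|<|\theta|$ for all $a\in Q$.
\end{enumerate}
Let $((X,s),\delta,(Y,t))\in M$ iff $Y$ contains every formula carried by some pair, given $X$ and $\delta$.
\end{definition}

This completes the canonical game. The next lemma is the heart of the proof.

\begin{lemma}\label{key lemma}
Fix $X$ and $\delta$, and let $B,C$ be disjoint coalitions. Suppose that each formula in a set $\Gamma$ is carried by a pair $(P,Q)$ with $P\subseteq C$ and $Q\subseteq B\cup C$. If $\Gamma\vdash\phi$, then $[C]_B\phi\in X$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is finite. We use induction on its size, for all $C$ and $\phi$ at once. If $\Gamma$ is empty, apply Strategic Necessitation.

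Otherwise, let $\theta$ be a longest formula in $\Gamma$, let $(P,Q)$ be its pair, and let $D=C\setminus P$. An agent in the pair of any other $\theta'\in\Gamma$ votes for $\theta'$ or for something shorter than $\theta'$. She therefore does not vote for $\theta$ and is not in $P$. So the induction hypothesis applies to $\Gamma\setminus\{\theta\}$ with $D$ in place of $C$. Since $\Gamma\setminus\{\theta\}\vdash\theta\to\phi$, it gives
$$
[D]_B(\theta\to\phi)\in X.
$$
Also $Q\subseteq B\cup D$, because $Q$ is disjoint from $P$. By Intelligence Monotonicity,
$$
[P]_{B\cup D}\,\theta\in X.
$$
Coalitions $B$, $D$, $P$ are pairwise disjoint and $D\cup P=C$, so Cooperation yields $[C]_B\phi\in X$.
\end{proof}

\begin{lemma}\label{strategy lemma}
For any state $w=(X,s)$, we have $[C]_B\phi\in X$ iff for each $\beta\in\Delta^B$ there is $\gamma\in\Delta^C$ such that $\phi\in Y$ for all $(Y,t)\in\Out_C(w,\beta\cup\gamma)$.
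\end{lemma}
\begin{proof}
$(\Rightarrow)$ Given $\beta$, prefix $\phi$ with double negations to get a formula $\theta$ longer than each of the finitely many votes in $\beta$. Let all members of $C$ vote for $\theta$, and call this profile $\gamma$. Strategic Necessitation gives $\vdash[\varnothing]_B(\phi\to\theta)$, so $[C]_B\theta\in X$ by Cooperation. Hence $[C]_B\theta\in X^C$ by Strategic Introspection.

Suppose that $((X',s'),\delta,(Y,t))\in M$, where $(X',s')\sim_C w$ and $\delta\supseteq\beta\cup\gamma$. Then $[C]_B\theta\in X'$ by Lemma~\ref{state lemma}. So $(C,B)$ carries $\theta$, given $X'$ and $\delta$. Therefore $\theta\in Y$, and thus $\phi\in Y$.

$(\Leftarrow)$ Suppose that $[C]_B\phi\notin X$. Let $\beta$ assign $\top$ to all members of $B$, and take any $\gamma\in\Delta^C$. Extend $\beta\cup\gamma$ to a complete profile $\delta$ in which all other agents vote for a tautology longer than each of the finitely many votes in $\gamma$. Let $\Gamma$ be the set of formulae that are carried, given $X$ and $\delta$, and are not tautologies.

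We check the hypothesis of Lemma~\ref{key lemma}. Let $(P,Q)$ carry $\theta\in\Gamma$. Then $P\subseteq C$, because everyone outside $C$ votes for a tautology. If $P\neq\varnothing$, then $\theta$ is a vote in $\gamma$. All votes from outside $B\cup C$ are then longer than $\theta$, so $Q\subseteq B\cup C$. If $P=\varnothing$, then $(\varnothing,\varnothing)$ also carries $\theta$, by None to Analyze.

Thus $\Gamma\nvdash\phi$ by Lemma~\ref{key lemma}, and some $Y\supseteq\Gamma$ omits $\phi$. Since $Y$ contains all tautologies, it contains all carried formulae. By the Empty Coalition axiom, $(\varnothing,\varnothing)$ carries every member of $X^\varnothing$, so $X^\varnothing\subseteq Y$. Lemma~\ref{state lemma} now provides a state $(Y,t)$, and $(w,\delta,(Y,t))\in M$. Hence $(Y,t)\in\Out_C(w,\beta\cup\gamma)$, while $\phi\notin Y$.
\end{proof}

\begin{lemma}[truth]\label{truth lemma}
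For any state $(X,s)$ and any formula $\phi$, we have $(X,s)\Vdash\phi$ iff $\phi\in X$.
\end{lemma}
\begin{proof}
We use induction on $\phi$. The case of a variable is the definition of $\pi$, and the Boolean cases hold because $X$ is maximal consistent.

By the induction hypothesis and Lemma~\ref{state lemma}, statement $(X,s)\Vdash\K_C\psi$ says that $\psi\in Y$ for all $Y\supseteq X^C$. By Lemma~\ref{S5 lemma}(a), this is equivalent to $\K_C\psi\in X$.

By the induction hypothesis, statement $(X,s)\Vdash[C]_B\psi$ is the condition that Lemma~\ref{strategy lemma} shows to be equivalent to $[C]_B\psi\in X$.
\end{proof}

\begin{theorem}[strong completeness]
If $\Gamma\nvdash\phi$, then some state of some game satisfies every formula in $\Gamma$ and does not satisfy $\phi$.
\end{theorem}
\begin{proof}
By Lindenbaum's lemma, choose $X_0\supseteq\Gamma$ with $\phi\notin X_0$. Apply Lemma~\ref{truth lemma} to the state $(X_0,0)$ of the canonical game for $X_0$.
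\end{proof}

\section{Conclusion}\label{conclusion section}

Beyond standard facts about S5, completeness rests on two observations. Any formula $\K_D\psi$ with $D\nsubseteq C$ can be toggled without $C$ noticing, and the agents who vote for a longest carried premise play no part in carrying the other premises.

Naumov and Yuan remark that adding the axiom $\neg[C]_\varnothing\bot$ captures the games in which every state and complete profile have an outcome. The axiom is clearly valid in such games, and Lemma~\ref{key lemma} shows that the canonical game of the extended system is one of them. Indeed, fix a state $(X,s)$ and a complete profile $\delta$. If finitely many carried formulae proved $\bot$, then the lemma would give $[C]_\varnothing\bot\in X$, where $C$ consists of all agents in their pairs. So the carried formulae lie in some $Y$. They include $X^\varnothing$, and Lemma~\ref{state lemma} supplies an outcome $(Y,t)$.

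Our canonical game, like the original one, has infinitely many actions. We have not addressed the question of decidability raised in~\cite{ny19}.

\end{document}
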